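# Almost sure exponential growth for the wave equation with space–time white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional wave equation with a space–time white noise potential, and prove that its almost sure Lyapunov exponent exists and is strictly positive. The exponent is the same for all nonzero bounded continuous initial data, and is strictly smaller than the growth rate of the $L^2(\Omega)$-norm. For compactly supported data, we identify the rate along every ray inside the light cone. The proof uses a Wiener chaos formula for a conditional second moment, which can be written as a sum over the chains of a planar Poisson process. Combined with hypercontractivity, this formula controls the cancellations in the solution.

## 1. Introduction

This article is concerned with the stochastic wave equation

$$
\begin{cases}
\dfrac{\partial^2u}{\partial t^2}(t,x)=\dfrac{\partial^2u}{\partial x^2}(t,x)+u(t,x)\dot W(t,x), & t>0,\ x\in\mathbb R,\\[4pt]
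u(0,x)=u_0(x),\qquad \dfrac{\partial u}{\partial t}(0,x)=v_0(x),
\end{cases}\tag{SWE}
$$

also called the hyperbolic Anderson model. Here $\dot W$ is a space–time white noise. The functions $u_0,v_0$ are bounded, continuous and not both identically zero; they may change sign. The solution is understood in the sense of Walsh [25], as recalled in Section 3.

The long-time behavior of this model has been studied mainly through the exponents

$$\lambda_p=\limsup_{t\to\infty}\frac1t\log E|u(t,x)|^p .$$

Dalang and Mueller [15] proved intermittency for a spatially smooth noise. For (SWE) with constant data, $\lambda_2=1/\sqrt2$ and $\lambda_p$ is of order $p^{3/2}$; see [10, 11, 14]. Balan and Conus [6] treated noises which are fractional in time. Exact moment asymptotics for several noises which are correlated in time appear in [4] and in the recent preprints [5, 26].

Moments of an intermittent field are governed by rare events. The size of a typical realization is measured by the *almost sure Lyapunov exponent*, that is, the limit of $t^{-1}\log|u(t,x)|$. For the heat equation this is a classical object [9]. With space–time white noise and generator $\frac12\partial_x^2$ it equals $-1/24$ [2], so the solution decays. That theory relies on the positivity of the solution.

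Positivity fails for the wave equation [21], and a large contribution to the solution can be cancelled by another one. For a single random oscillator, exponential growth follows from Furstenberg's theory [3, 17], which has also been applied to wave equations after a mode cutoff [27]. These finite-dimensional arguments give no lower bound at a point of the infinite line. To our knowledge, neither the existence nor the sign of the almost sure exponent of (SWE) was known. We settle both questions.

Section 2 states the results, and Section 3 sets up the notation. Section 4 contains the Feynman–Kac (FK) representation, which Section 5 converts into estimates for $\log|u|$. Sections 6–8 treat the Green function, and Section 9 passes to general data. A small ball inequality is proved in the Appendix.

## 2. Main results

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

**Theorem 2.1.** *There is a constant $\gamma$, independent of the initial data, with*

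$$0<\gamma<\frac{\lambda_2}{2}=\frac1{2\sqrt2},$$

*such that the following statements hold for any $x\in\mathbb R$ and $\beta>1/2$.*

(a) *For any $p\ge1$, there exist $C,t_0>0$ such that*
$$\big\|\log|u(t,x)|-\gamma t\big\|_p\le Ct^\beta\qquad\text{for all }t\ge t_0 .$$

(b) *With probability one,*
$$\limsup_{t\to\infty}\frac1t\log|u(t,x)|=\lim_{n\to\infty,\ n\in\mathbb N}\frac1n\log|u(n,x)|=\gamma .$$

(c) *With probability one, the set of $t>0$ for which $\big|\log|u(t,x)|-\gamma t\big|>t^\beta$ has finite Lebesgue measure.*

The exceptional set in (c) allows for the zeros of $u(\cdot,x)$. The second result describes the spreading of a localized disturbance.

**Theorem 2.2.** *Assume that $u_0,v_0$ have compact support, and let $|v|<1$. Then* (a)–(c) *hold for $u(t,x+vt)$, with $\gamma$ replaced by $\gamma\sqrt{1-v^2}$.*

In particular $\lambda_1\ge\gamma>0$, although $Eu(t,x)$ grows at most linearly. By scaling, replacing $\dot W$ by $\varepsilon\dot W$ replaces $\gamma$ by $|\varepsilon|\gamma$. Thus an arbitrarily weak noise makes the equation almost surely unstable.

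We take the idea of islands from [6], which builds on [15, 16]. There, higher moments are reduced to the second one by hypercontractivity. The second moment is represented through a planar Poisson process, and is bounded below by confining the points to well-chosen islands. We use the chaos expansion and hypercontractivity *conditionally on the noise outside a thin region*, and the conditional second moment has a similar Poisson representation. Our Poisson points lie in space–time, whereas in [6] they are pairs of times. For a thin region, changing their intensity changes the representation by a bounded factor, whatever the outside noise is. This forces $u^2$ to be comparable to its conditional mean, so the island argument applies to $\exp E\log u^2$.

Positivity of $\gamma$ comes from one choice of island. The region between a light cone and a unit hyperbola is thin, but has infinite area. This geometric fact is familiar in the theory of causal sets [24].

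Several other ingredients are borrowed. Superadditivity and martingale concentration are standard for directed polymers [12], and the doubling argument for the rate is in the spirit of [1]. Section 8 adapts the fractional moment and change of measure arguments of [13, 18]. The Appendix is related to the inequalities of [8, 20] and uses the Maurey–Pisier rotation [23].

We do not determine the value of $\gamma$, and we do not treat colored noises or nonlinear coefficients.

## 3. Framework

In this section, we write the solution as a sum over chains.

Let $W$ be a white noise on $\mathbb R^2$, whose points are written $z=(t_z,x_z)$. We write $y\preceq z$ if $|x_z-x_y|\le t_z-t_y$, and set

$$[y,z]=\{y':y\preceq y'\preceq z\},\qquad \Delta(z)=\{y\preceq z:t_y\ge0\},\qquad \tau(t,x)=\sqrt{t^2-x^2}.$$

An *$n$-chain* is a sequence $y_1\preceq\dots\preceq y_n$. In the coordinates $t\pm x$, the set $[y,z]$ is a rectangle with the product order. Hence

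$$\operatorname{Leb}\{n\text{-chains in }[y,z]\}=\frac{(\tau(z-y)^2/2)^n}{(n!)^2}.\tag{1}$$

Let $w$ be a Borel function on $[0,\infty)\times\mathbb R$ with $|w(z)|\le C(1+t_z)$. The equation

$$u(z)=w(z)+\frac12\int_{\Delta(z)}u(y)\,W(dy)\tag{2}$$

is solved by the Wiener chaos expansion

$$u(z)=w(z)+\sum_{n\ge1}2^{-n}\int_{n\text{-chains in }\Delta(z)}w(y_1)\,W(dy_1)\cdots W(dy_n).\tag{3}$$

Equation (SWE) corresponds to

$$w(t,x)=\tfrac12\big(u_0(x+t)+u_0(x-t)\big)+\tfrac12\int_{x-t}^{x+t}v_0(r)\,dr .$$

Until Section 9, $w$ is arbitrary. By (1) and hypercontractivity, $\|u(z)\|_p\le Ce^{Ct_z}$. The Burkholder–Davis–Gundy (BDG) inequality then gives

$$\|(u-w)(y)-(u-w)(y')\|_p\le Ce^{Ct}|y-y'|^{1/2}\qquad(t_y,t_{y'}\le t),\tag{4}$$

with $C$ depending on $p$ and $w$. We use the continuous version of $u-w$.

The *Green function* is defined for $y\preceq z$ by

$$Z(y,z)=1+\sum_{n\ge1}2^{-n}\int_{n\text{-chains in }[y,z]}W(dy_1)\cdots W(dy_n),$$

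and is zero otherwise. Thus $Z(0,\cdot)$ solves (2) with $w=1_{\{\cdot\,\succeq0\}}$. Translations and Lorentz boosts preserve area and order, so the law of $Z(y,z)$ depends only on $\tau(z-y)$. By reflection,

$$\big(Z(z-y,z)\big)_y\overset{d}{=}\big(Z(0,y)\big)_y .\tag{5}$$

Since $\sum_n a^{2n}/(n!)^2\le e^{2a}$ for $a\ge0$, relation (1) gives

$$1\le EZ(y,z)^2\le e^{\tau(z-y)/\sqrt2}\qquad(y\preceq z).\tag{6}$$

We need two consequences of (3). Integrating the first point of each chain last, we obtain

$$u(z)=w(z)+\frac12\int_{\Delta(z)}w(y)Z(y,z)\,W(dy),\tag{7}$$

which is a Walsh integral in reversed time. Next, for $0<t_{y_1}<\dots<t_{y_n}$, the Malliavin derivatives (see [22]) are given a.e. by

$$D^n_{y_1,\dots,y_n}u(z)=2^{-n}u(y_1)Z(y_1,y_2)\cdots Z(y_n,z).\tag{8}$$

Indeed, differentiation fixes $n$ points of each chain. The other points fall into $n+1$ disjoint time intervals, and multiple integrals over disjoint sets multiply. In particular, the factors in (8) depend on disjoint parts of the noise.

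Finally, any continuous martingale $M$ starting at zero satisfies

$$P\big(|M_t|>r,\ \langle M\rangle_t\le A\big)\le2e^{-r^2/(2A)}.\tag{9}$$

The letters $c,C$ denote positive constants which may change from line to line.

## 4. FK representation for the conditional second moment

In this section, we freeze the noise outside a region and compute the remaining second moment.

A Borel set $S\subset[0,\infty)\times\mathbb R$ is a *layer of depth $T$* if, whenever $y\preceq y'$ belong to $S$, we have $[y,y']\subset S$ and $\tau(y'-y)\le T$. For example, $[0,T]\times\mathbb R$ is a layer of depth $T$. We use two kinds of layers of depth 1:

- the *strips* $[s,s+1)\times\mathbb R$, with $s\ge0$;
- the *shells* $S(z)=\{y\in\Delta(z):\tau(z-y)\le1\}$.

A shell is a layer because $[y,z]$ has area $\tau(z-y)^2/2$, and area is monotone under inclusion.

Let $E_S$ be the conditional expectation given the noise outside $S$. Given that noise, expand $u(z)=\sum_{n\ge0}F_n$ in the Wiener chaos of $W|_S$, and put $a_n=E_SF_n^2$. Then $E_Su(z)^2=\sum_na_n$.

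**Theorem 4.1.** *Let $S$ be a layer, $g(y)=E_Su(y)$ and $f(y)=E_SZ(y,z)$. Let $\mathbf E_r$ denote expectation over an independent Poisson process $N$ on $S$ of intensity $r/4$. Then*

$$\sum_{n\ge0}r^na_n=g(z)^2+\mathbf E_r\Bigg[\sum_{n\ge1}\ \sum_{\substack{y_1\preceq\dots\preceq y_n\\ \text{distinct points of }N}}g(y_1)^2f(y_n)^2\Bigg].$$

*Proof.* Clearly $F_0=g(z)$. By Stroock's formula, $F_n$ is the time-ordered integral over $S^n$ of $E_SD^nu(z)$. The factors in (8) are conditionally independent. Since $S$ is a layer, $E_SZ(y,y')=1_{\{y\preceq y'\}}$ for $y,y'\in S$. Therefore

$$a_n=4^{-n}\int_{n\text{-chains in }S}g(y_1)^2f(y_n)^2\,dy_1\cdots dy_n.\tag{10}$$

The result follows because the $n$th factorial moment measure of $N$ is $(r/4)^n$ times Lebesgue measure. ∎

**Corollary 4.2.** *If $S$ is a layer of depth $T$, and $K=16e^{T^2/2}$, then*

$$\int_SE_S[u(y)^2]\,E_S[Z(y,z)^2]\,dy\ \le\ \sum_{n\ge0}4^na_n\ \le\ K\,E_Su(z)^2.\tag{11}$$

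*Proof.* By (8), the integral equals $4E_S\int_S|D_yu(z)|^2dy=4\sum_n na_n$, and $4n\le4^n$. This proves the first inequality.

For $n\ge2$, integrate out $y_2,\dots,y_{n-1}$ in (10), using (1). This gives

$$a_n\le a_2\,\frac{(T^2/8)^{n-2}}{((n-2)!)^2}.$$

Hence $\sum_n4^na_n\le a_0+4a_1+Ka_2\le K\sum_na_n$. ∎

The constant $K$ does not depend on $f$, on $g$ or on the area of $S$.

## 5. The logarithm of the solution

In this section, we deduce a concentration bound and a renewal inequality. Let $\nu$ be a finite measure with bounded support in $[0,t]\times\mathbb R$, and set $Y=\int u^2d\nu$. Point masses are allowed.

**Proposition 5.1.** *Let $p\ge1$. The constants below do not depend on $w$ or $\nu$.*

(a) *If $S$ is a layer of depth $T$, then $E_S|\log(Y/E_SY)|^p\le C_{p,T}$ on $\{E_SY>0\}$.*

(b) *If $EY>0$, then $\log Y\in L^p(\Omega)$ and $\|\log Y-E\log Y\|_p\le C_p\sqrt{1+t}$.*

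*Proof.* (a) For $Y=u(z)^2$, apply Lemma A.1 conditionally to $u(z)/(E_Su(z)^2)^{1/2}$. Its hypothesis holds by (11).

In general, let $\pi(dz)=E_S[u(z)^2]\,\nu(dz)/E_SY$. By Jensen's inequality,

$$\log\frac{Y}{E_SY}\ge\int\log\frac{u(z)^2}{E_Su(z)^2}\,\pi(dz).$$

The negative part is therefore bounded using the first case and Minkowski's inequality. The positive part has an exponential tail, since $Y/E_SY$ has conditional mean one.

(b) Part (a) with $S=[0,t]\times\mathbb R$ shows that $X=\log Y$ has all moments. Let $S_j=[j-1,j)\times\mathbb R$, and let $\mathcal F_j$ be generated by the noise up to time $j$. Then

$$E[X|\mathcal F_j]-E[X|\mathcal F_{j-1}]=E[X-E_{S_j}X\,|\,\mathcal F_j].$$

By (a), these $\lceil t\rceil$ martingale differences have $L^p$-norm at most $C_p$. We may assume $p\ge2$, and Burkholder's inequality concludes the proof. ∎

We introduce the geometric means

$$m(z)=\exp E\log u(z)^2,\qquad k(t)=\exp E\log Z\big(0,(t,0)\big)^2,$$

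with $e^{-\infty}=0$. The geometric mean of $Z(y,z)^2$ is $k(\tau(z-y))$. By (6), $k(t)\le e^{t/\sqrt2}$. Part (a) with $S=[0,T]\times\mathbb R$ gives

$$m(z)\ge c_T\,w(z)^2\quad(t_z\le T),\qquad\inf_{[0,T]}k>0.\tag{12}$$

By part (b) and Chebyshev's inequality,

$$P\big(u(z)^2\le A\big)\ge\tfrac12\quad\Longrightarrow\quad m(z)\le Ae^{C\sqrt{1+t_z}}.\tag{13}$$

**Proposition 5.2.** *There is an absolute constant $c_0>0$ such that, if $S$ is a strip or the shell $S(z)$, then*

$$
\begin{aligned}
m(z)&\ge c_0\exp E\log\int_{S\cap\Delta(z)}u(y)^2\,k(\tau(z-y))\,dy\\
&\ge c_0\int_{S\cap\Delta(z)}m(y)\,k(\tau(z-y))\,dy.
\end{aligned}\tag{14}
$$

*Proof.* Let $\mu$ be a finite measure and $(B_y)$ a nonnegative measurable field with bounded means. Jensen's inequality for the probability measure proportional to $e^{E\log B_y}\mu(dy)$ gives

$$E\log\int B_y\,\mu(dy)\ge\log\int e^{E\log B_y}\,\mu(dy).\tag{15}$$

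This proves the second inequality in (14).

For the first, put $U_y=E_Su(y)^2$ and $B_y=E_SZ(y,z)^2$. By Proposition 5.1(a) and (11),

$$\log m(z)\ge E\log E_Su(z)^2-C\ge E\log\int_{S\cap\Delta(z)}U_yB_y\,dy-C'.$$

The fields $(U_y)_{y\in S}$ and $(B_y)_{y\in S}$ are independent. For a strip, they depend on the noise before and after it, respectively. For the shell, $B$ is deterministic.

We may thus apply (15) conditionally on $U$. Since $e^{E\log B_y}\ge k(\tau(z-y))$, this replaces $B_y$ by $k(\tau(z-y))$. Jensen's inequality for $E_S$ then replaces $U_y$ by $u(y)^2$. ∎

## 6. Green function: Lower bound

In this section, we define $\gamma$ and prove that it is positive. Let $k_*(t)=\inf_{s\ge t}k(s)$.

**Theorem 6.1.** *There exist $c_1>0$ and $R>1$ such that*

$$k(t)\ge c_1e^{t/R}\qquad\text{for all }t\ge0.\tag{16}$$

*The limit $2\gamma:=\lim_{t\to\infty}t^{-1}\log k_*(t)$ exists and belongs to $[1/R,1/\sqrt2]$. Moreover, $k_*(t)\le Ce^{2\gamma t}$.*

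*Proof.* We apply (14) to $u=Z(0,\cdot)$ and $z=(t,0)$, so that $m(y)=k(\tau(y))$ for $y\succeq0$.

*Step 1. An island along the light cone.* For $t\ge R>1$, let $I$ be the set of points

$$y=z-\Big(\frac{a+b}2,\frac{a-b}2\Big),\qquad1\le a\le R,\quad0\le b\le\frac1a .$$

Its area is $\frac12\log R$. Every $y\in I$ satisfies $y\succeq0$ and

$$\tau(z-y)=\sqrt{ab}\le1,\qquad\tau(y)=\sqrt{(t-a)(t-b)}\in[t-R,\ t-\tfrac12].$$

In particular $I\subset S(z)$, and (14) gives

$$k(t)\ge\frac{c_0}2\Big(\inf_{[0,1]}k\Big)(\log R)\inf_{[t-R,\,t-1/2]}k .$$

*Step 2. Fixing the length of the island.* Since $c_0$ does not depend on $R$, we can take $R$ so large that

$$k(t)\ge e\inf_{[t-R,\,t-1/2]}k\qquad\text{for all }t\ge R.$$

Let $c_1=e^{-1}\inf_{[0,R]}k$, which is positive by (12). Then (16) holds on $[0,R]$. The last display extends it from $[0,s]$ to $[0,s+\frac12]$ for any $s\ge R$. This proves (16).

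*Step 3. Superadditivity.* Let $s,s'\ge0$ and $t\ge s+s'+3$. The island $[s+1,s+2)\times[-1,1]$ lies in a strip and in $[0,z]$. Its points satisfy $\tau(y)\ge s$ and $\tau(z-y)\ge s'$. By (14),

$$k_*(s+s'+3)\ge c_0\,k_*(s)\,k_*(s').$$

Thus $\psi(s)=\log(c_0k_*(s-3))$ is nondecreasing and superadditive on $[3,\infty)$. By Fekete's lemma, $\psi(s)/s$ converges to its supremum. This gives the limit and the bound on $k_*$. The bounds on $2\gamma$ follow from (16) and (6). ∎

## 7. Green function: The rate of convergence

In this section, we replace $k_*$ by $k$ and estimate the error. Fix $\beta\in(\frac12,1)$. An event depending on $t$ holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(t^{-q})$ for every $q$.

**Theorem 7.1.** *For all $t\ge1$, we have $|\log k(t)-2\gamma t|\le Ct^\beta$.*

The proof uses two lemmas. The first says that the size of $u$ at the tip of a cone controls it on the whole cone.

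**Lemma 7.2.** *Uniformly over $z$ with $0\le t_z\le t$, w.o.p.*

$$\int_{\Delta(z)}u(y)^2dy\le m(z)e^{t^\beta},\qquad\sup_{\Delta(z)}|u-w|^2\le(1+m(z))e^{2t^\beta}.$$

*Proof.* Let $Y_j=\int_{S_j\cap\Delta(z)}u^2$ for $1\le j\le\lceil t\rceil$. Since $k\ge c_1$, relation (14) gives $E\log Y_j\le\log m(z)+C$. Either $Y_j=0$ a.s., or Proposition 5.1(b) applies. In both cases $Y_j\le m(z)e^{C+t^\beta/2}$ w.o.p. Summing over $j$ proves the first bound.

For the second, let $A=(1+m(z))e^{t^\beta}$, and take an $e^{-C't}$-net of $\Delta(z)$ with $e^{O(t)}$ points. When the first bound holds, the integral in (2) has quadratic variation at most $A$ at every point of $\Delta(z)$. By (9) and a union bound, $|u-w|\le t\sqrt A$ on the net w.o.p.

By (4) and Kolmogorov's criterion, the $\frac14$-Hölder constant of $u-w$ on $\Delta(z)$ has mean at most $Ce^{Ct}$. For $C'$ large, it follows that $|u-w|\le t\sqrt A+1$ on $\Delta(z)$ w.o.p. ∎

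For $z=(2t,0)$, define

$$V_t=\int_{\{0<t_y<t\}}Z(0,y)^2dy,\qquad V_t'=\int_{\{t<t_y<2t\}}Z(y,z)^2dy .$$

These variables are independent, and have the same law by (5).

**Lemma 7.3.** *For $z=(2t,0)$ and any $A\in(0,\infty]$,*

$$E\big[|Z(0,z)|;\ V_t\le A,\ V_t'\le A\big]\le C\big(E\sqrt{1+V_t\wedge A}\big)^2 .$$

*Proof.* Cutting each chain at time $t$, we obtain as in (7)

$$Z(0,z)=g(z)+\frac12\int_{\{t_y>t\}}g(y)Z(y,z)\,W(dy),$$

where

$$g(y)=1_{\{y\succeq0\}}+\frac12\int_{\{y'\preceq y,\ t_{y'}<t\}}Z(0,y')\,W(dy').$$

Set $Z(0,\cdot)$ to zero once its accumulated square integral reaches $A$, and call $\hat g$ the resulting version of $g$. Stop $Z(\cdot,z)$ in the same way in reversed time, and call the result $\hat Z$. Let $\hat F$ be given by the first formula with $\hat g,\hat Z$ in place of $g,Z$. Then $\hat F=Z(0,z)$ a.s. on the event in the statement.

Let $\nu=\delta_z+1_{\{t_y>t\}}\hat Z(y)^2dy$, whose mass is $|\nu|=1+V_t'\wedge A$. Conditioning on the noise before time $t$ and using BDG in reversed time, we get

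$$E|\hat F|\le CE\|\hat g\|_{L^2(\nu)}.$$

Now condition on the noise after time $t$. Then $\hat g$ is the terminal value of an $L^2(\nu)$-valued martingale. Its initial norm is at most $|\nu|^{1/2}$, and its quadratic variation is at most $|\nu|(V_t\wedge A)$. The Hilbert space BDG inequality gives the result. ∎

*Proof of Theorem 7.1.* By (6) and (12), it suffices to consider large $t$.

*Step 1. The upper bound.* Apply Lemma 7.2 to $Z(0,\cdot)$ at $(t,0)$, and then (13) at $(s,0)$. Since $k\ge c_1$, we obtain

$$k(s)\le e^{Ct^\beta}k(t)\qquad\text{for }0\le s\le t.\tag{17}$$

By (16), there is $C_0$ such that $k(r)\ge e^{t/\sqrt2}\ge k(t)$ for $r\ge C_0t$. For $t\le r\le C_0t$, relation (17) gives $k(t)\le e^{Ct^\beta}k(r)$. Hence

$$k(t)\le e^{Ct^\beta}k_*(t)\le e^{2\gamma t+C't^\beta}.$$

*Step 2. A doubling inequality.* The triangle $\{y\succeq0,\ t_y\le t\}$ is covered by the cones $\Delta((t+1,j))$ with $j\in\mathbb Z$ and $|j|\le t$. By Lemma 7.2 and (17),

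$$V_t\le k(t+1)e^{Ct^\beta}\qquad\text{w.o.p.}\tag{18}$$

Let $A$ be the right-hand side. By Lemma 7.3 and Markov's inequality, $|Z(0,(2t,0))|\le CA$ with probability at least $\frac12$. By (13),

$$\log k(2t)\le2\log k(t+1)+Ct^\beta .$$

*Step 3. Iteration.* Put $t_j=2+2^j(t-2)$, so that $t_{j+1}=2(t_j-1)$. Then

$$2^{-j}\log k(t_j)\le\log k(t)+C\sum_{i\ge0}2^{-i}(2^it)^\beta\le\log k(t)+C't^\beta .$$

Since $k\ge k_*$, letting $j\to\infty$ gives $2\gamma(t-2)\le\log k(t)+C't^\beta$. ∎

## 8. Green function: Strict upper bound on the exponent

In this section, we separate $\gamma$ from the second moment exponent. We write $\lambda=1/\sqrt2$.

**Theorem 8.1.** *We have $\gamma<\lambda/2$.*

*Proof.* Let $\Lambda(t)=\sup_{s\le t}E|Z(0,(s,0))|$. Then $\Lambda(t)\ge\max(1,\sqrt{k(t)})$.

*Step 1. Reduction to a finite time.* Let $S=S(z)$. Proposition 5.1(a) and Jensen's inequality give $(E_Su(z)^2)^{1/2}\le CE_S|u(z)|$. Together with (11) and (6), this yields

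$$E\Big(\int_{S(z)}u^2\Big)^{1/2}\le CE|u(z)|.$$

The shell $S(z)$ contains $\{y\in\Delta(z):t_y\ge t_z-1\}$. For $t\ge1$, the triangle $\{y\succeq0,\ t_y\le t\}$ is therefore covered by $O(t^2)$ shells with $z\succeq0$ and $t_z\le t+1$. Hence $E\sqrt{V_t}\le Ct^2\Lambda(t+1)$.

Lemma 7.3 with $A=\infty$ now gives $\Lambda(2t)\le Ct^4\Lambda(t+1)^2$. Iterating as in Step 3 above, we obtain

$$\gamma(T-2)\le\log\Lambda(T)+C\log T\qquad(T\ge3).\tag{19}$$

*Step 2. A change of measure.* For large $T$, let

$$L=T^{3/5},\qquad Q=[0,T]\times[-L,L],\qquad\delta=(2LT)^{-1/2}.$$

Then $\xi=\delta W(Q)$ is standard normal. Let $\tilde Z$ be the Green function for the shifted noise $\dot W-\delta1_Q$. By the Cauchy–Schwarz inequality and the Cameron–Martin formula,

$$\big(E|Z(0,z)|\big)^2\le Ee^{\xi}\,E\big[Z(0,z)^2e^{-\xi}\big]=e\,E\tilde Z(0,z)^2.\tag{20}$$

Set $\Gamma(y,z)=E\tilde Z(y,z)$. For $y\preceq z$,

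$$\Gamma(y,z)=1+\sum_{n\ge1}(-\delta/2)^n\operatorname{Leb}\{n\text{-chains in }[y,z]\cap Q\}.$$

By (8) and Stroock's formula, the $n$th time-ordered chaos kernel of $\tilde Z(0,z)$ is $2^{-n}\Gamma(0,y_1)\cdots\Gamma(y_n,z)$. Therefore

$$e^{-\lambda t_z}E\tilde Z(0,z)^2=\sum_{n\ge0}\mathcal K^nb(z),\tag{21}$$

where

$$b(z)=e^{-\lambda t_z}\Gamma(0,z)^2,\qquad\mathcal Kh(z)=\int_{\Delta(z)}h(y)\,\Gamma(y,z)^2\,q(z-y)\,dy,$$

and $q(s,x)=\frac14e^{-\lambda s}1_{\{|x|\le s\}}$ is a probability density.

*Step 3. Bounds on $\Gamma$.* Let $y\in\Delta(z)$ with $t_z\le T$, and put $s=t_z-t_y$. By (1), $|\Gamma(y,z)|\le e^{\sqrt\delta s}$.

Let $a$ be the area of $[y,z]\cap Q$. The $n$-chains in this set have measure at most $a^n/n!$. If $s\le\delta^{-1/2}$, then $\delta a\le\frac12$, and the series gives $0\le\Gamma\le1-\delta a/4$. If $s\le1$ and $|x_z|\le L-1$, then $[y,z]\subset Q$. Altogether,

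$$\Gamma(y,z)^2\le1-\frac\delta8\,\tau(z-y)^2\,1_{\{s\le1,\ |x_z|\le L-1\}}+e^{2\sqrt\delta s}\,1_{\{s>\delta^{-1/2}\}}.\tag{22}$$

*Step 4. A supersolution.* Let $\eta=\varepsilon\delta$ and $\kappa=L/(4T)$. On $[0,T]\times\mathbb R$, define

$$H_1(t,x)=e^{-\eta t},\qquad H_2(t,x)=e^{\kappa^2t-\kappa L/2}\cosh(\kappa x).$$

We estimate $\mathcal KH_i$ by inserting (22) and extending the integral to all $y\preceq z$. The last term of (22) contributes at most $Ce^{-c/\sqrt\delta}H_i$. Thus

$$\mathcal KH_1\le\big(1+C\eta-c\delta1_{\{|x|\le L-1\}}+Ce^{-c/\sqrt\delta}\big)H_1 .$$

Fix $\varepsilon$ small. For large $T$, we get $\mathcal KH_1\le(1-\eta)H_1$ when $|x|\le L-1$, and $\mathcal KH_1\le(1+C\eta)H_1$ everywhere.

For $H_2$, drop the negative term of (22). Since $q$ is even in $x$ and

$$\iint e^{-\kappa^2s}\cosh(\kappa x)\,q(s,x)\,ds\,dx=\frac1{1+2(\sqrt2-1)\kappa^2+2\kappa^4},$$

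we get $\mathcal KH_2\le(1-\kappa^2/2)H_2$ for large $T$. Moreover, $\kappa^2H_2/2\ge1$ when $|x|>L-1$, because $\kappa L=T^{1/5}/4$.

It follows that $H=H_1+H_2$ satisfies $H-\mathcal KH\ge\eta H_1$. Also $b(t,x)\le e^{-(\lambda-2\sqrt\delta)t}\le H_1(t,x)$. Hence the sum in (21) is at most $H/\eta$.

*Step 5. Conclusion.* We have $H(T,0)=e^{-\eta T}+e^{-T^{1/5}/16}$, and $\eta T$ is a constant multiple of $T^{1/5}$. By (20),

$$E|Z(0,(T,0))|\le\exp\big(\lambda T/2-cT^{1/5}\big)$$

for all large $T$. The right-hand side eventually increases to infinity, so it also bounds $\Lambda(T)$ for large $T$. Then (19) gives $\gamma(T-2)<\lambda(T-2)/2$ for $T$ large enough. ∎

## 9. General data: Proof of Theorems 2.1 and 2.2

In this section, $w$ comes from the data of (SWE). The bounds on $\gamma$ are given by Theorems 6.1 and 8.1. We treat both theorems together by setting

$$z=(t,x+vt),\qquad\rho=\sqrt{1-v^2},$$

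where $v=0$ in Theorem 2.1. We may assume $\beta<1$.

*Step 1. Lower bound on $m(z)$.* The function $w$ is continuous and does not vanish identically on $(0,1)\times\mathbb R$. Hence $|w|\ge c$ on some square $I$ in this strip, and $m\ge c'$ on $I$ by (12). For large $t$ we have $I\subset\Delta(z)$, and $\tau(z-y)=\rho t+O(1)$ uniformly over $y\in I$. By (14) and Theorem 7.1,

$$\log m(z)\ge2\gamma\rho t-Ct^\beta .$$

*Step 2. Upper bound on $m(z)$.* Consider the quadratic variation of the integral in (7). In Theorem 2.1, it is at most $Ct^2\int_{\Delta(z)}Z(y,z)^2dy$. By (5), this integral has the law of $V_t$, to which (18) applies.

In Theorem 2.2, let the data be supported in $[-\ell,\ell]$, and put $y_0=(-\ell,0)$. Then $w(y)=0$ unless $y\succeq y_0$. The quadratic variation is at most $Ct^2\int_{[y_0,z]}Z(y,z)^2dy$. By (5), this integral has the law of $\int_{[0,z-y_0]}Z(0,y)^2dy$, to which Lemma 7.2 applies. Here $\tau(z-y_0)=\rho t+O(1)$.

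In both cases, Theorem 7.1 bounds the quadratic variation by $e^{2\gamma\rho t+Ct^\beta}$ w.o.p. By (9) and (13),

$$\log m(z)\le2\gamma\rho t+Ct^\beta .$$

*Step 3. Conclusion.* Part (a) follows from Steps 1–2 and Proposition 5.1(b). Applying it with an exponent in $(\frac12,\beta)$ and large $p$, we obtain

$$P\big(\big|\log|u(z)|-\gamma\rho t\big|>t^\beta\big)=O(t^{-2}).$$

Integrating in $t$ proves (c). The Borel–Cantelli lemma gives the limit along the integers in (b).

Finally, $(t,x+vt)\in\Delta((n,x+vn))$ for $t\in[n-1,n]$. Lemma 7.2, Step 2 and the Borel–Cantelli lemma show that the upper limit over real $t$ is at most $\gamma\rho$. ∎

## Appendix: A small ball inequality

**Lemma A.1.** *Let $F=\sum_nF_n$ be the chaos expansion of a real random variable on a separable Gaussian space. Assume that $EF^2=1$ and $\sum_n4^nEF_n^2\le K$. Then*

$$P\big(\big|\log|F|\big|>s\big)\le Ce^{-c\sqrt s}\qquad(s>0),$$

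*where $c,C>0$ depend only on $K$.*

We use two classical results.

- *Reverse hypercontractivity* [7]. If $X,X'$ are independent standard Gaussian vectors and $0<\theta\le\pi/2$, then for Borel sets $A,B$,
$$P(X\in A,\ X\cos\theta+X'\sin\theta\in B)\ge\big(P(X\in A)P(X\in B)\big)^{1/(1-\cos\theta)}.$$

- *Cartan's estimate* [19, Lecture 11]. There is an absolute constant $C_1$ with the following property. If $h$ is analytic on $\{|\theta|\le2er\}$, $|h(0)|=1$ and $\eta>0$ is small, then
$$\log|h(\theta)|\ge-\log(C_1/\eta)\,\log\max_{|\theta'|\le2er}|h(\theta')|$$
for $|\theta|\le r$, outside discs whose radii sum to at most $\eta r$.

*Proof of Lemma A.1.* Chebyshev's inequality bounds $P(|F|>e^s)$. It remains to bound $P(|F|<e^{-s})$ for large $s$.

We may assume that $F=F(X)$ is a polynomial in a finite-dimensional Gaussian vector. Indeed, the normalized projections of $F$ onto polynomials of degree at most $j$ in the first $j$ coordinates converge to $F$ in $L^2$. They eventually satisfy the hypothesis with $2K$, and the bound passes to the limit because $(-e^{-s},e^{-s})$ is open.

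By hypercontractivity, $\|F\|_4^2\le\sum_n3^nEF_n^2\le K$. The Paley–Zygmund inequality gives

$$P(|F|\ge\tfrac12)\ge\frac9{16K^2}.\tag{23}$$

Consider the random entire function $h(\theta)=F(X_\theta)$, where $X_\theta=X\cos\theta+X'\sin\theta$. For $e_a(x)=e^{a\cdot x-|a|^2/2}$ with real $a$, a Gaussian computation gives

$$E\big[e_a(X_\theta)\overline{e_b(X_\theta)}\big]=\exp\big(a\cdot b\,\cosh(2\operatorname{Im}\theta)\big).$$

Comparing Hermite coefficients, and using $\cosh2<4$, we obtain

$$E|h(\theta)|^2=\sum_n\cosh^n(2\operatorname{Im}\theta)\,EF_n^2\le K\qquad(|\theta|\le1).$$

By the mean value inequality, $M=\max_{|\theta|\le1/2}|h(\theta)|$ satisfies $EM^2\le4K$.

Let $r=1/(4e)$, and let $\Theta$ be uniform on $[r/2,r]$ and independent of $X,X'$. On the event $\{|h(0)|\ge\frac12,\ M\le e^{\sqrt s}\}$, apply Cartan's estimate to $h/h(0)$ with $\eta=C_1e^{-\sqrt s/2}$. Outside a proportion at most $4\eta$ of $[r/2,r]$, we get

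$$\log|h|\ge-\log2-\tfrac12\sqrt s\,(\sqrt s+\log2)\ge-s$$

for large $s$. Therefore

$$P\big(|h(0)|\ge\tfrac12,\ |h(\Theta)|<e^{-s}\big)\le4Ke^{-2\sqrt s}+4C_1e^{-\sqrt s/2}.$$

By reverse hypercontractivity, the left-hand side is at least

$$\big(P(|F|\ge\tfrac12)\,P(|F|<e^{-s})\big)^{1/(1-\cos(r/2))}.$$

The conclusion follows from (23). ∎
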